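\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\As}{\mathfrak{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\her}{\operatorname{her}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Subalgebras of infinite codimension in semiprojective $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be an ideal in a semiprojective $C^*$-algebra $A$. We show that $I$, and every subalgebra of $A$ containing $I$ with finite codimension, is semiprojective whenever $A/I$ has the shape of a finite-dimensional $C^*$-algebra. This condition is optimal within several classes of quotients. For a large class of quotients, including all nuclear ones, we determine exactly which of these subalgebras are semiprojective.
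\end{abstract}

\maketitle

\section{Introduction}

Semiprojective $C^*$-algebras, introduced by Blackadar (\cite{Bla85}), are the non-commutative counterparts of absolute neighborhood retracts (ANRs). They are the building blocks of shape theory and a standard tool for comparing inductive limits. Recognizing them is difficult because few constructions preserve the property. Passing to an ideal does not: the Toeplitz algebra and its quotient $C(\mathbb{T})$ are semiprojective, but the compact operators are not.

There are two positive results for an ideal $I$ in a semiprojective $C^*$-algebra $A$. Enders proved that if $A/I$ is finite-dimensional, then every subalgebra $B$ with $I\subseteq B\subseteq A$ is semiprojective (\cite[Theorem 3.2]{End14}). Extending a theorem of Loring and Pedersen (\cite[Theorem 5.3]{LP98}), he also proved that $I$ is semiprojective if $A/I$ is projective (\cite[Corollary 3.1.3]{End16}). To our knowledge, no other condition on the quotient alone was known to suffice. In both cases $A/I$ is itself semiprojective, and the proofs lift the Busby map.

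We show that the quotient need not be semiprojective. If $A/I$ is shape equivalent to a finite-dimensional $C^*$-algebra, then every $B$ with $I\subseteq B\subseteq A$ and $\dim(B/I)<\infty$ is semiprojective (Corollary \ref{shape}). This contains both results above. It also covers quotients such as $C([0,1]^n)$ or the cone over an arbitrary separable $C^*$-algebra. It follows from Theorem \ref{main}, in which $B/I$ may be infinite-dimensional as well.

Our second result is a necessary and sufficient condition. Suppose that $A/I$ is nuclear or, more generally, a surjective inductive limit of $C^*$-algebras with the lifting property, and that $\dim(B/I)<\infty$. Then $B$ is semiprojective if and only if $\id_B$ can be deformed, for arbitrarily short time, so that the image of $I$ acquires a local unit in $I$ (Theorem \ref{criterion}). In particular, this identifies the semiprojective ideals of every nuclear semiprojective $C^*$-algebra.

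One would like to know that finite-dimensional shape is exactly the condition on a quotient which forces the ideal to be semiprojective. We prove this for simple quotients, for quotients of real rank zero, for stable nuclear quotients satisfying the UCT, and for a large class of commutative ones (Theorem \ref{converse}). We do not prove it in general (Remark \ref{open}), and we cannot remove the hypothesis on $A/I$ from the second result (Remark \ref{LP}).

The strategy of extending a lifting problem from $B$ to $A$ is due to Enders. Our main observation is that an asymptotic extension is enough. The proof combines the Connes--Higson construction (\cite{CH90}) with a controlled form of Blackadar's homotopy lifting theorem (\cite{Bla16}). The topological models are Hanner's domination criterion for ANRs (\cite{Han51}), Kozlowski's theorem on images of ANRs (\cite{Koz}) and Hyman's ANR divisors (\cite{Hym68}).

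\section{Asymptotic extensions of lifting problems}\label{sec asymptotic}

In this section we prove two criteria for solving lifting problems, Propositions \ref{key} and \ref{Hanner}.

Homomorphisms are $^*$-homomorphisms, subalgebras are $C^*$-subalgebras, and paths of homomorphisms are point-norm continuous. We write $\her(x)$ for the hereditary subalgebra generated by a positive element $x$. A \emph{surjective system} is an inductive sequence $(D_n)$ with surjective connecting maps $\pi_n^m$. Its limit is denoted by $D_\infty$. A homomorphism into $D_\infty$ \emph{lifts} if it factors through $\pi_n^\infty$ for some $n$.

\begin{definition}[\cite{Bla85}]
A homomorphism $\gamma\colon A_0\to A$ of separable $C^*$-algebras is semiprojective if $\varphi\gamma$ lifts for every surjective system $(D_n)$ and every $\varphi\colon A\to D_\infty$. The algebra $A$ is semiprojective if $\id_A$ is.
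\end{definition}

Put $\As(D)=C_b([0,\infty),D)/C_0([0,\infty),D)$. We write $[g_t]$ for the class of a function $g$ and regard $D$ as the subalgebra of constants. An \emph{asymptotic morphism} from $A$ to $D$ is a homomorphism $A\to\As(D)$, and $[[A,D]]$ is the set of their homotopy classes.

\begin{lemma}\label{paths}
Let $q\colon D\to D'$ be a surjective homomorphism.
\begin{enumerate}
\item Every $x\in\As(D)$ with $\As(q)(x)\in D'$ is represented by a function $g$ for which $q\circ g$ is constant.
\item Let $\gamma\colon A_0\to A$ be semiprojective, and let $\alpha\colon A\to\As(D)$ be a homomorphism such that $\beta=\As(q)\alpha$ takes values in $D'$. Then $\alpha\gamma$ is represented by a path of homomorphisms $\psi_t\colon A_0\to D$ with $q\psi_t=\beta\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $C_0([0,\infty),D)\to C_0([0,\infty),D')$ is onto. It shows that $\As(q)^{-1}(D')$ is the limit of the surjective system
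\[\{g\in C_b([n,\infty),D): q\circ g\text{ is constant}\},\]
which gives (2).
\end{proof}

The mapping cylinder of $\pi\colon A\to Q$ is
\[Z_\pi=\{(a,f)\in A\oplus C([0,1],Q):f(0)=\pi(a)\}.\]
The next lemma is a form of the Connes--Higson construction.

\begin{lemma}\label{cylinder}
Let $\pi\colon A\to Q$ be a surjection of separable $C^*$-algebras. There is a homomorphism $\Lambda\colon Z_\pi\to\As(A)$ with
\[\As(\pi)(\Lambda(a,f))=f(1)\qquad\text{and}\qquad\Lambda(a,\pi(a))=a.\]
\end{lemma}

\begin{proof}
Let $(u_t)$ be a continuous approximate unit for $I=\ker\pi$ which is quasicentral in $A$. Then $g\otimes a\mapsto[g(1-u_t)a]$ defines a homomorphism $C([0,1],A)\to\As(A)$. It vanishes on $C_0((0,1],I)$, which is the kernel of the surjection $C([0,1],A)\to Z_\pi$, $f\mapsto(f(0),\pi\circ f)$. The induced map on $Z_\pi$ has both properties.
\end{proof}

We need the homotopy lifting theorem of \cite{Bla16} with an estimate. The use of mapping cylinders for homotopy lifting follows Shulman (\cite{Shu25}). For relative versions see also \cite{CS23} and \cite{Bun26}.

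\begin{lemma}\label{control}
Let $\gamma\colon A_0\to A$ be semiprojective and $q\colon D\to D'$ surjective. Let $\psi\colon A\to D$ be a homomorphism and $(\theta_s)_{s\in[0,1]}$ a homotopy with $\theta_0=q\psi$. For every finite $\F\subseteq A_0$ and $\varepsilon>0$ there is a homomorphism $\psi'\colon A_0\to D$ with $q\psi'=\theta_1\gamma$ and
\[\|\psi'(x)-\psi\gamma(x)\|<\varepsilon+\sup_s\|\theta_s\gamma(x)-\theta_0\gamma(x)\|\qquad(x\in\F).\]
\end{lemma}

\begin{proof}
Passing to subalgebras, we may assume that $D$ is separable. Let $\Lambda\colon Z_q\to\As(D)$ be as in Lemma \ref{cylinder} and put $\alpha(a)=\Lambda(\psi(a),\theta(a))$. Then $\As(q)\alpha=\theta_1$. Since $\psi(a)=\Lambda(\psi(a),\theta_0(a))$, we have
\[\|\alpha(a)-\psi(a)\|\leq\sup_s\|\theta_s(a)-\theta_0(a)\|.\]
Represent $\alpha\gamma$ by a path $(\psi_t)$ as in Lemma \ref{paths}(2) and take $\psi'=\psi_t$ for large $t$.
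\end{proof}

\begin{proposition}\label{key}
Let $B$ be a subalgebra of a semiprojective $C^*$-algebra $A$, and let $(D_n)$ be a surjective system. If $\varphi\colon B\to D_\infty$ extends to a homomorphism $A\to\As(D_\infty)$, then $\varphi$ lifts. If $A$ is projective, then $\varphi$ lifts to $D_1$.
\end{proposition}

\begin{proof}
By Lemma \ref{paths}, the extension is represented by a path of homomorphisms $\theta_t\colon A\to D_\infty$, and $\theta_t(b)\to\varphi(b)$ for $b\in B$. Let $\F_1\subseteq\F_2\subseteq\dots$ be finite sets with dense union in $B$. Choose $t_k\nearrow\infty$ with $\|\theta_t(b)-\varphi(b)\|<2^{-k}$ for $b\in\F_k$ and $t\geq t_k$.

Lift $\theta_{t_1}$ to $\psi_1\colon A\to D_n$, with $n=1$ in the projective case. Lemma \ref{control}, with $\gamma=\id_A$, inductively gives lifts $\psi_k\colon A\to D_n$ of $\theta_{t_k}$ such that $\|\psi_{k+1}(b)-\psi_k(b)\|<3\cdot2^{-k}$ for $b\in\F_k$. The restrictions $\psi_k|_B$ converge pointwise to a lift of $\varphi$.
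\end{proof}

\begin{proposition}\label{Hanner}
Let $(\phi_s)_{s\in[0,1]}$ be a path of endomorphisms of a separable $C^*$-algebra $B$ with $\phi_0=\id_B$. If $\phi_s$ is semiprojective for every $s>0$, then $B$ is semiprojective.
\end{proposition}

\begin{proof}
Let $\varphi\colon B\to D_\infty$ be given. With $\F_k$ as before, choose $s_k\searrow0$ such that $\|\phi_s(b)-b\|<2^{-k}$ for $b\in\F_k$ and $s\leq s_k$. Lift $\varphi\phi_{s_1}$ to $\psi_1\colon B\to D_n$.

Suppose that $\psi_k\colon B\to D_n$ lifts $\varphi\phi_{s_k}$. Apply Lemma \ref{control} to $\gamma=\phi_{s_{k+1}}$ and the homotopy $(\varphi\phi_s)$, with $s$ running from $s_k$ to $0$. On $\gamma(\F_k)$ this homotopy varies by less than $4\cdot2^{-k}$. We obtain a lift $\psi_{k+1}\colon B\to D_n$ of $\varphi\phi_{s_{k+1}}$ with $\|\psi_{k+1}(b)-\psi_k(b)\|<6\cdot2^{-k}$ for $b\in\F_k$. The pointwise limit of the $\psi_k$ lifts $\varphi$.
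\end{proof}

\section{A permanence result for quotients of finite-dimensional shape}

We first describe the subalgebras of the quotient to which our method applies. For a subalgebra $R\subseteq Q$ put $\Pi(Q,R)=\{f\in C([0,1],Q):f(1)\in R\}$. This algebra contains $R$ as constant functions.

\begin{definition}
A separable $C^*$-algebra $Q$ deforms into a subalgebra $R$ if there is a homomorphism $h\colon Q\to\As(\Pi(Q,R))$ with $\As(\ev_0)h=\id_Q$. If one can also arrange that $h(r)=r$ for all $r\in R$, then $R$ is an asymptotic deformation retract of $Q$.
\end{definition}

For example, $Q$ is an asymptotic deformation retract of itself. So are the constant functions in $C(X,R)$ if $X$ is a contractible compact metric space.

\begin{lemma}\label{fdshape}
For a separable $C^*$-algebra $Q$ the following are equivalent.
\begin{enumerate}
\item $Q$ is shape equivalent to a finite-dimensional $C^*$-algebra (possibly zero).
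\item $Q$ deforms into a finite-dimensional subalgebra.
\item Every finite-dimensional subalgebra of $Q$ is contained in a finite-dimensional asymptotic deformation retract of $Q$.
\end{enumerate}
\end{lemma}

In this case we say that $Q$ has \emph{finite-dimensional shape}. By (2), it suffices that $Q$ is homotopy dominated by a finite-dimensional $C^*$-algebra.

\begin{proof}
By a theorem of Dadarlat (\cite{Dad94}), separable $C^*$-algebras are shape equivalent if and only if they are isomorphic in the homotopy category of asymptotic morphisms. This gives (3)$\Rightarrow$(1). An asymptotic morphism defined on a finite-dimensional algebra is homotopic to a homomorphism by Lemma \ref{paths}, so it also gives (1)$\Rightarrow$(2).

Assume that $h$ deforms $Q$ into a finite-dimensional subalgebra $F$, and let $G\subseteq Q$ be finite-dimensional. By Lemma \ref{paths}(2), $h|_G$ is represented by a continuous family of homomorphisms $\kappa_{t,s}\colon G\to Q$, where $\kappa_{t,0}$ is the inclusion and $\kappa_{t,1}(G)\subseteq F$.

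Nearby homomorphisms from $G$ to $Q$ are conjugate by a unitary in $\widetilde Q$ which depends continuously on them. Hence $w\mapsto\Ad(w)|_G$ is a fibre bundle from the unitary group of $\widetilde Q$ onto a clopen subset of $\Hom(G,Q)$. We therefore find a continuous family of unitaries with $w_{t,0}=1$ and $\kappa_{t,s}=\Ad(w_{t,s})|_G$. In particular, $G$ lies in a unitary conjugate of $F$.

It remains to show that $F$ is an asymptotic deformation retract, since the same is then true of its conjugates. Take $G=F$ above. Comparing dimensions gives $w_{t,1}Fw_{t,1}^*=F$. So conjugation by $(w_{t,s}^*)$ is an automorphism of $\As(\Pi(Q,F))$. Composing $h$ with it gives a deformation which fixes $F$.
\end{proof}

The idea for the next theorem is that a quasicentral approximate unit of $I$ can serve as the time parameter of a deformation of $A/I$. This turns the deformation into an asymptotic retraction of $A$, along which every lifting problem extends.

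\begin{theorem}\label{main}
Let $I$ be an ideal in a semiprojective $C^*$-algebra $A$, and let $B$ be a subalgebra of $A$ containing $I$. If $B/I$ has finite codimension in an asymptotic deformation retract of $A/I$, then $B$ is semiprojective.
\end{theorem}

\begin{proof}
Let $\pi\colon A\to Q=A/I$ be the quotient map and $R\subseteq Q$ the retract. Subalgebras of finite codimension in semiprojective $C^*$-algebras are semiprojective by \cite[Corollary 3.3]{End14}. We may therefore assume that $B=\pi^{-1}(R)$.

Let $h$ be a deformation of $Q$ into $R$ which fixes $R$, and put
\[M=\{(a,f)\in Z_\pi:f(1)\in R\}.\]
By Lemma \ref{paths}(1), each $h(x)$ has a representative $h_t(x)$ with $h_t(x)(0)=x$. Hence
\[\alpha\colon A\to\As(M),\qquad\alpha(a)=[(a,h_t(\pi(a)))]\]
is a homomorphism, and $\alpha(b)=(b,\pi(b))$ for $b\in B$. The map $\Lambda$ of Lemma \ref{cylinder} sends $M$ into $\As(B)$, again by Lemma \ref{paths}(1), and it sends $(b,\pi(b))$ to $b$.

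Choose equicontinuous representatives $(\alpha_t)$ and $(\Lambda_t)$. Fix a dense $\sigma$-compact $^*$-subalgebra of $A$ containing a dense subset of $B$. If $\lambda(t)$ grows fast enough, then $\Lambda_{\lambda(t)}\circ\alpha_t$ is a bounded asymptotic morphism on this subalgebra and extends to a homomorphism $r\colon A\to\As(B)$. This is the usual composition of asymptotic morphisms (\cite{CH90}, \cite[25.3]{Bla98}). By equicontinuity, $r(b)=b$ on a dense subset of $B$, and hence on $B$.

Every $\varphi\colon B\to D_\infty$ now extends to $\As(\varphi)r\colon A\to\As(D_\infty)$. It lifts by Proposition \ref{key}.
\end{proof}

Together with Lemma \ref{fdshape} this gives

\begin{corollary}\label{shape}
Let $I$ be an ideal in a semiprojective $C^*$-algebra $A$ such that $A/I$ has finite-dimensional shape. Then $I$ is semiprojective, and so is every subalgebra $B$ with $I\subseteq B\subseteq A$ and $\dim(B/I)<\infty$.
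\end{corollary}

Pullbacks of semiprojective $C^*$-algebras over finite-dimensional ones are semiprojective (\cite[Corollary 3.4]{End14}). If $\pi\colon A_1\to Q$ is onto and $A_2\to Q$ has image $G$, then $A_1\oplus_QA_2=\pi^{-1}(G)\oplus_GA_2$. We obtain

\begin{corollary}
Let $A_1$ and $A_2$ be semiprojective and let $Q$ have finite-dimensional shape. If $A_1\to Q$ is surjective and $A_2\to Q$ has finite-dimensional image, then $A_1\oplus_QA_2$ is semiprojective.
\end{corollary}

For $R=0$ the proof of Theorem \ref{main} uses only Proposition \ref{key}, so it also gives

\begin{corollary}
If $A$ is projective and $A/I$ has trivial shape, then $I$ is projective. In particular, the commutator ideal of a projective $C^*$-algebra is projective.
\end{corollary}

For the last statement, note that a projective $C^*$-algebra is contractible and that a contraction descends to the abelianization.

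\section{A characterization of semiprojective ideals}

We now ask for an exact condition on the ideal. A \emph{local unit} in $I$ for a set $H$ is a positive contraction $e\in I$ with $ex=x=xe$ for all $x\in H$. Replacing $e$ by $(2e-1)_+$, we can always arrange that $\her(e)$ has a local unit in $I$ as well.

\begin{definition}
Let $I$ be an ideal in $B$. A compression of $(B,I)$ is a path $(\phi_s)_{s\in[0,1]}$ of endomorphisms of $B$ such that $\phi_0=\id_B$ and, for every $s>0$, the algebra $\phi_s(I)$ has a local unit in $I$.
\end{definition}

The necessity of this condition follows from Brown's mapping telescope argument.

\begin{proposition}\label{necessary}
If $B$ is semiprojective and $\dim(B/I)<\infty$, then $(B,I)$ has a compression which induces the identity on $B/I$.
\end{proposition}

\begin{proof}
Put $G=\widetilde B/I$ and $C_1G=\{f\in C([0,1],G):f(0)\in\mathbb{C}1\}$. By \cite[2.3.3]{ELP98}, there is a unital homomorphism $\alpha\colon C_1G\to\widetilde B$ which lifts $\ev_1$ and maps an approximate unit of $\ker(\ev_1)$ to an approximate unit of $I$. Thus $h=\alpha(1-t)$ is strictly positive in $I$ and commutes with $\alpha(C_1G)$. For $0<s\leq\frac12$ put
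\[B_s=B\cap\Big(\her\big((h-s)_+\big)+\alpha\big(\{f:f\text{ is constant on }[1-s,1]\}\big)\Big).\]
These subalgebras increase as $s$ decreases and have dense union. They satisfy $B_s+I=B$, and $B_s\cap I=\her((h-s)_+)$ has a local unit in $I$. Let
\[T=\{g\in C([0,\tfrac12],B):g(s)\in B_s\text{ and }g(s)-g(0)\in I\text{ for all }s>0\}.\]

Given $b\in B_s$, choose $b'\in B_{1/2}$ with $b-b'\in I$. The function which runs linearly from $b$ to $b'$ on $[0,s]$ and is constant afterwards lies in $T$. Hence $\ev_0\colon T\to B$ is onto. Its kernel is the closure of the union of the ideals $J_n=\{g\in T:g|_{[0,1/n]}=0\}$. Lift $\id_B$ to some $T/J_n$. Evaluation at the points of $[0,1/n]$ gives the compression, after rescaling.
\end{proof}

Recall that a separable $C^*$-algebra has the \emph{lifting property} if every completely positive contraction from it to a quotient $E/J$ has a completely positive contractive lift to $E$. We consider the following condition on a $C^*$-algebra $Q$:
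\begin{itemize}
\item[(L)] $Q$ is the limit of a surjective system of separable $C^*$-algebras with the lifting property.
\end{itemize}
Separable nuclear $C^*$-algebras satisfy (L) by the Choi--Effros theorem. So do those of trivial shape, since they are limits of surjective systems of projective ones (\cite{Thi}).

The next result replaces the topological fact that open subsets of ANRs are ANRs. Its proof continues the region where $0<u_t<1$ periodically to infinity. Compare the translation invariant asymptotic homomorphisms of Manuilov and Thomsen (\cite{MT07}).

\begin{proposition}\label{local}
Let $I$ be an ideal in a semiprojective $C^*$-algebra $A$ such that $A/I$ satisfies \textup{(L)}. If a subalgebra $H\subseteq I$ has a local unit in $I$, then the inclusion $H\to I$ is semiprojective.
\end{proposition}

\begin{proof}
Choose a local unit $c$ for $H$ such that $H'=\her(c)$ has a local unit $c'\in I$. Let $\varphi\colon I\to D_\infty$ be given. Passing to a subsystem, we may assume that the $D_n$ are separable and that $\varphi$ is onto. Then $\varphi$ extends to $\overline\varphi\colon A\to\M(D_\infty)$.

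The algebras $N_n=\M(D_n\otimes\K)$ form a surjective system by the non-commutative Tietze theorem. Its limit $N$ contains $D_\infty\otimes\K$ as an ideal. We identify $D_n$ with $D_n\otimes e_{00}$.

\emph{Step 1: a dilation.} By (L) and semiprojectivity of $A$, the quotient map factors as $A\to Q'\to A/I$, where $Q'$ is separable and has the lifting property. Going further along the system, we may assume that the image of $c'$ in $Q'$ has norm less than $1$. Then $H'$ is mapped to zero in $Q'$.

Lift the map $Q'\to A/I\to\M(D_\infty)/D_\infty$ to a completely positive contraction $Q'\to\M(D_1)$, and dilate this lift by Kasparov's Stinespring and stabilization theorems (\cite{Kas80}). We obtain a homomorphism $\rho\colon A\to N_1\to N$ with $\rho(H')=0$. In $\M(D_\infty)$, the corner $e_{00}\rho(a)e_{00}$ agrees with $\overline\varphi(a)$ modulo $D_\infty$ for all $a\in A$. It follows that the element
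\[z=\rho(a)e_{00}-\overline\varphi(a)\otimes e_{00}\in\M(D_\infty\otimes\K)\]
satisfies $z^*z\in D_\infty$.

Let $(u_t)$ be a continuous approximate unit for $I$ which is quasicentral in $A$. As $\varphi(u_t-u_t^2)\to0$ strictly in $D_\infty$, we get
\[\|\rho(a)\varphi(u_t-u_t^2)-\varphi(a(u_t-u_t^2))\|\to0\qquad(a\in A).\]
In $W=\As(N)$ put $u=[\varphi(u_t)]$ and $\mu(a)=[\varphi(u_ta)]$. The map $\mu$ is linear and self-adjoint, its values commute with $u$, and
\begin{equation}\label{relations}
\mu(a)\mu(b)=u\mu(ab),\qquad(\rho(a)u-\mu(a))(1-u)=0.
\end{equation}

\emph{Step 2: an asymptotic extension.} Let $p\in W^{**}$ be the spectral projection of $u$ for $\{1\}$. By \eqref{relations}, $a\mapsto p\mu(a)$ is a homomorphism into $pW^{**}p$. Since $1-p$ is the support of $1-u$, the second relation and its adjoint give
\[\rho(a)(u-p)=(1-p)\mu(a)=(u-p)\rho(a).\]
From this we compute
\begin{align*}
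X(a)&:=p\rho(a)(1-p)=u\big(u\rho(a)-\rho(a)u\big),\\
Y(a)&:=p\mu(a)-p\rho(a)p=\mu(a)-u\rho(a)+X(a).
\end{align*}
So $X(a)$ and $Y(a)$ lie in $W$.

Let $\T$ be the Toeplitz algebra, generated by the isometry $S$, and put $e=1-SS^*$. Then $V=S\otimes p+1\otimes(1-p)$ is an isometry in $\T\otimes W^{**}$ with $1-VV^*=e\otimes p$. Hence
\begin{align*}
\Psi(a)&:=V(1\otimes\rho(a))V^*+e\otimes p\mu(a)\\
&\phantom{:}=1\otimes\rho(a)+(S-1)\otimes X(a)+(S^*-1)\otimes X(a^*)^*+e\otimes Y(a)
\end{align*}
is a homomorphism, and the second line shows that it takes values in $\T\otimes W$. For $x\in H'$ we have $\rho(x)=0$ and $\mu(x)=\varphi(x)$, so $\Psi(x)=e\otimes\varphi(x)$.

As $\T$ is nuclear, there is a canonical homomorphism $\T\otimes W\to\As(\T\otimes N)$. By Proposition \ref{key}, the map $e\otimes\varphi|_{H'}$ lifts to some $\psi\colon H'\to\T\otimes N_n$.

\emph{Step 3: moving the lift into $D_n$.} Identify $D_n$ with the hereditary subalgebra $e\otimes D_n$ of $\T\otimes N_n$, and let $d\in D_n$ be a positive lift of $\varphi(c)$. After increasing $n$ we have $\|d^2-\psi(c)^2\|\leq\frac12$.

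Let $g$ be strictly positive in $H$ and put $y=d\psi(g)$. Since $cg=g$, we have $y^*y\geq\frac12\psi(g)^2$, so $\psi(H)\subseteq\her(y^*y)$. Also $\her(yy^*)\subseteq D_n$. If $y=v|y|$ is the polar decomposition in the bidual, then $x\mapsto v\psi(x)v^*$ is a homomorphism $H\to D_n$. The image of $y$ in the limit is the positive element $\varphi(g)$, so the image of $v$ is its support projection. Hence this homomorphism lifts $\varphi|_H$.
\end{proof}

The following lemma passes from the ideal to the larger algebra.

\begin{lemma}\label{glue}
Let $I$ be an ideal of finite codimension in a separable $C^*$-algebra $B$, and let $\phi$ be an endomorphism of $B$. Suppose that $\phi(I)$ has a local unit $e\in I$ for which the inclusion $\her(e)\to B$ is semiprojective. Then $\phi$ is semiprojective.
\end{lemma}

\begin{proof}
Let $\varphi\colon B\to D_\infty$ be given. After renumbering, $\varphi|_{\her(e)}$ has a lift $\psi\colon\her(e)\to D_1$. Put $\chi=\psi\phi|_I$. Let $E$ be the $C^*$-algebra of all $(b,d)\in B\oplus D_1$ with $\pi_1^\infty(d)=\varphi\phi(b)$ and
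\[d\chi(x)=\chi(bx),\qquad\chi(x)d=\chi(xb)\qquad(x\in I).\]

We claim that $E\to B$ is onto. Let $b\in B$ be self-adjoint and put $c=\phi(b)-e\phi(b)e$, so that $c\phi(I)=0$. Choose a self-adjoint lift $\tilde c\in D_1$ of $\varphi(c)$. The positive element
\[m=\psi(ec^2e)+(1-\psi(e))\tilde c^{\,2}(1-\psi(e))\]
annihilates $\chi(I)$, and $\pi_1^\infty(m)\geq\frac12\varphi(c)^2$. Hence $\varphi(c)$ has a lift $d'\in\her(m)$. Then $(b,\psi(e\phi(b)e)+d')\in E$, which proves the claim.

Let $K$ be the kernel of $E\to B$. It is the closure of the union of the ideals $K_n=\{(0,d)\in K:\pi_1^n(d)=0\}$. The graph $\Gamma$ of $\chi$ is an ideal in $E$ with $\Gamma\cap K=0$, and
\[B/I=E/(\Gamma+K)=\varinjlim E/(\Gamma+K_n).\]
Since $B/I$ is finite-dimensional, some $E/(\Gamma+K_n)\to B/I$ splits. Now $(\Gamma+K_n)\cap K=K_n$, so $E/K_n$ is the pullback of $B$ and $E/(\Gamma+K_n)$ over $B/I$. Therefore $E/K_n\to B$ splits as well. Composing a splitting with the second coordinate $E/K_n\to D_n$ gives a lift of $\varphi\phi$.
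\end{proof}

\begin{theorem}\label{criterion}
Let $I$ be an ideal in a semiprojective $C^*$-algebra $A$ such that $A/I$ satisfies \textup{(L)}. Let $B$ be any $C^*$-algebra containing $I$ as an ideal of finite codimension. Then $B$ is semiprojective if and only if $(B,I)$ has a compression.
\end{theorem}

\begin{proof}
Necessity is Proposition \ref{necessary}. Conversely, let $(\phi_s)$ be a compression. For $s>0$ choose a local unit $e\in I$ for $\phi_s(I)$ such that $\her(e)$ has a local unit in $I$. By Proposition \ref{local} and Lemma \ref{glue}, $\phi_s$ is semiprojective. Now apply Proposition \ref{Hanner}.
\end{proof}

\begin{remark}
Theorem \ref{criterion} gives an independent proof of \cite[Theorem 3.2]{End14}. If $\dim(A/I)<\infty$, the compression of $(A,I)$ from Proposition \ref{necessary} restricts to every intermediate subalgebra.

Taking $A=I$ instead, we find that an extension $B$ of a finite-dimensional algebra by a semiprojective ideal $I$ is semiprojective exactly when $(B,I)$ has a compression. This is the missing hypothesis in the conjecture of Blackadar (\cite{Bla04}) that was disproved by Eilers and Katsura (\cite{EK}).
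\end{remark}

Full corners of unital semiprojective $C^*$-algebras are semiprojective (\cite{Bla85}), but this fails for corners in general (\cite{EK}). Proposition \ref{local} gives a result which needs neither fullness nor a unit.

\begin{corollary}\label{corner}
Let $p$ be a properly infinite projection in a semiprojective $C^*$-algebra $A$. If $A/\overline{ApA}$ satisfies \textup{(L)}, for instance if $A$ is nuclear, then $pAp$ is semiprojective.
\end{corollary}

\begin{proof}
The Hilbert $pAp$-module $Ap$ embeds in $\ell^2(pAp)$ by stabilization, and $\ell^2(pAp)$ embeds in $pAp$ by proper infiniteness. Passing to compact operators gives a homomorphism $\overline{ApA}\to pAp$. Its restriction to $pAp$ is $\Ad(s)$, where the isometry $s\in pAp$ is the image of the vector $p$. By Proposition \ref{local}, $\Ad(s)$ is a semiprojective endomorphism of $pAp$.

Given $\varphi\colon pAp\to D_\infty$, lift $\varphi\circ\Ad(s)$ to $\psi\colon pAp\to D_n$ and lift $\varphi(s)$ to $y\in\psi(p)D_n$. For large $n$, $yy^*$ is invertible in $\psi(p)D_n\psi(p)$. Then $v=(yy^*)^{-1/2}y$ satisfies $vv^*=\psi(p)$, and $v^*\psi(\cdot)v$ lifts $\varphi$.
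\end{proof}

\begin{remark}\label{LP}
We do not know whether \textup{(L)} can be dropped from Theorem \ref{criterion}. Dropping it from Proposition \ref{local} or Corollary \ref{corner} would imply that every semiprojective $C^*$-algebra $Q$ has the lifting property, which we do not know either.

Indeed, $A=Q*\mathcal{O}_\infty$ is semiprojective (\cite{Bla85}, \cite{Bla04}). Let $p$ be the unit of $\mathcal{O}_\infty$ and suppose that $pAp$ is semiprojective. Let $\sigma\colon Q\to E/J$ be a completely positive contraction, where $E$ may be taken separable and unital. Put $C=C([0,1],E/J)\otimes\mathcal{O}_\infty$, and dilate $x\mapsto(s\mapsto s\sigma(x))\otimes1$ to a representation of $Q$ on a Hilbert module $C\oplus\mathcal{E}$. Letting $\mathcal{O}_\infty$ act on the first summand gives a homomorphism $pAp\to C$. At $s=0$ it factors through $\mathcal{O}_\infty$ and lifts to $E\otimes\mathcal{O}_\infty$. By Lemma \ref{control} it has a lift $\psi$ at $s=1$. For any state $\omega$ of $\mathcal{O}_\infty$, the map $x\mapsto(\id\otimes\omega)\psi(pxp)$ lifts $\sigma$.
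\end{remark}

\section{Restrictions on the quotient}

In this section we study the converse of Corollary \ref{shape}. The terminology is borrowed from \cite{Hym68}.

\begin{definition}
A separable $C^*$-algebra $Q$ is a divisor if every surjection from a semiprojective $C^*$-algebra onto $Q$ has semiprojective kernel.
\end{definition}

For the next four lemmas, fix a divisor $Q\neq0$. Let $P'$ be the universal $C^*$-algebra generated by a sequence of contractions, and let $P$ be obtained from $P'$ by freely adjoining a positive contraction $y$. Then $P$ is projective. Choose $\pi\colon P\to Q$ with $\pi(P')=Q$ and $\pi(y)=0$. Its kernel $I$ is semiprojective, so $(I,I)$ has a compression $(\phi_r)$ by Proposition \ref{necessary}.

Let $P^d$ and $Q^d$ be the intersections of the kernels of all representations of dimension at most $d$, and put $Q^\infty=\bigcap_dQ^d$. Quotients of $d$-subhomogeneous algebras are $d$-subhomogeneous, so $\pi(P^d)=Q^d$.

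Given a representation $\rho$ of $Q$ on a separable Hilbert space and a unit vector $\xi$, let $c_s$, for $s\in[0,1]$, be the representation of $P$ which equals $\rho\pi$ on $P'$ and sends $y$ to $s$ times the projection onto $\mathbb{C}\xi$. Then $c_0=\rho\pi$, and the $c_s$ define a homomorphism $c\colon I\to C_0((0,1],\K)$.

\begin{lemma}\label{rank}
For every $r>0$ there is $N(r)\geq1$, independent of $\rho$, $\xi$ and $s$, such that the essential subspace of $c_s\phi_r$ has dimension at most $N(r)$.
\end{lemma}

\begin{proof}
Approximate a local unit $e\in I$ for $\phi_r(I)$ within $\frac14$ by a $^*$-polynomial $w'+w''$ in the generators. Here $w'\in P'$, and $w''$ is a combination of $N$ monomials involving $y$. Then $\|c_s(w')\|\leq\|\pi(w'+w'')\|<\frac14$, so $c_s(e)$ is within $\frac12$ of an operator of rank at most $N$. Its eigenspace for the eigenvalue $1$ therefore has dimension at most $N$, and it contains the essential subspace of $c_s\phi_r$.
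\end{proof}

\begin{lemma}\label{connective}
The ideal $Q^\infty$ embeds in $\prod_kC_0((0,1],\K)\big/\bigoplus_kC_0((0,1],\K)$. In particular, it contains no non-zero projection and has no non-zero simple ideal.
\end{lemma}

\begin{proof}
Choose $\rho$ and $\xi$ so that $\langle\rho(\cdot)\xi,\xi\rangle$ is a faithful state. Let $d=N(1/k)$. Each $c_s\phi_{1/k}$ extends to a representation of $P$ on its essential subspace, so $c\phi_{1/k}$ vanishes on $I\cap P^d$. It therefore extends to a homomorphism
\[\beta_k\colon I+P^d\to C_0((0,1],\K).\]
All $\beta_k$ are defined on $J=P'\cap\pi^{-1}(Q^\infty)$. For $x\in J\cap I$ we have $\beta_k(x)\to c(x)=0$, so the sequence $(\beta_k)$ induces a homomorphism on $\pi(J)=Q^\infty$. It is injective because, for $a\in J$,
\[\|\beta_k(a)\|\geq\|\beta_k(yay)\|\geq\|c_1\phi_{1/k}(yay)\|\longrightarrow|\langle\rho\pi(a)\xi,\xi\rangle|.\]

The target has no non-zero projections. If $a\in Q^\infty$ is represented by $(f_k)$, choose $s_k$ with $\|f_k(s_k)\|=\frac12\|f_k\|$. Evaluation at these points is a homomorphism which halves the norm of $a$. So a non-zero $a$ cannot lie in a simple subalgebra.
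\end{proof}

\begin{lemma}\label{projections}
There is a finite-dimensional representation of $Q$ whose kernel contains no non-zero projection.
\end{lemma}

\begin{proof}
Choose $r_0>0$ with $\|\phi_r(y)-y\|<1$ for $r\leq r_0$, and put $N=N(r_0)$.

We first show that $Q^N$ contains no non-zero projection. Suppose that $p$ is one. By Lemma \ref{connective} there is $d>N$ with $p\in Q^{d-1}\setminus Q^d$. Choose $\rho\colon Q\to M_d$ with $\rho(p)\neq0$, a unit vector $\xi$, and a self-adjoint lift $a\in P^{d-1}$ of $p$. Then $v=e^{2\pi ia}\in1+I$.

For a non-zero homomorphism $\sigma\colon I\to M_d$ put $g(\sigma)=\Tr\overline\sigma(a)$, where $\overline\sigma\colon P\to M_d$ extends $\sigma$. If $\sigma$ is non-degenerate, the extension is unique. Otherwise every extension is reducible and vanishes at $a$. So $g$ is well defined, and it is continuous because $\Hom(P,M_d)$ is compact. Moreover, $\det\sigma(v)=e^{2\pi ig(\sigma)}$.

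Consider the map
\[\Delta\colon[0,1]\times[0,r_0]\to\mathbb{T},\qquad\Delta(s,r)=\det(c_s\phi_r(v)).\]
It equals $1$ for $s=0$. It also equals $1$ for $r=r_0$, since $c_s\phi_{r_0}$ is degenerate by Lemma \ref{rank}. Along $r=0$ we have $\Delta=e^{2\pi i\Tr c_s(a)}$, and $\Tr c_s(a)$ runs from $\Tr\rho(p)$ to $g(c_1|_I)$. Along $s=1$ the maps $c_1\phi_r$ are non-zero by the choice of $r_0$. There $\Delta=e^{2\pi ig(c_1\phi_r)}$, and $g(c_1\phi_r)$ runs from $g(c_1|_I)$ to $0$. So $\Delta$ has winding number $-\Tr\rho(p)\neq0$ along the boundary of a rectangle on which it is continuous, a contradiction.

Next, let $\rho_j\to\rho$ in $\Hom(Q,M_N)$. Interpolating linearly on the generators gives paths $\sigma_{j,s}\colon P\to M_N$ from $\rho\pi$ to $\rho_j\pi$, with $\sup_s\|\sigma_{j,s}(x)\|\to0$ for $x\in I$. Applying this to a local unit for $\phi_1(I)$, we get $\sigma_{j,s}\phi_1=0$ for all $s$ once $j$ is large. For such $j$ the loop $s\mapsto\sigma_{j,s}|_I$ is null-homotopic. If $a$ is a self-adjoint lift of any projection $p\in Q$, then $s\mapsto\det\sigma_{j,s}(e^{2\pi ia})$ has winding number $\Tr\rho_j(p)-\Tr\rho(p)$, which must vanish.

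Thus the rank function $p\mapsto\Tr\rho(p)$ depends in a locally constant way on $\rho\in\Hom(Q,M_N)$. By compactness only finitely many rank functions occur. Choose one representation for each and take the direct sum.
\end{proof}

We write $\Sigma Q=C_0((0,1),Q)$.

\begin{lemma}\label{matrices}
For separable $D$, the set $[[\Sigma Q,D]]$ is a retract of the set $[I,D]$ of homotopy classes of homomorphisms, naturally in $D$. Consequently the map
\[\varinjlim_k\,[[\Sigma Q,M_k(D)]]\to[[\Sigma Q,D\otimes\K]]\]
is bijective.
\end{lemma}

\begin{proof}
Lift $\pi$ to the cone $C_0((0,1],Q)$. The lift restricts to a homomorphism $\eta\colon I\to\Sigma Q$. The Connes--Higson construction is natural and assigns the identity to the cone extension (\cite[Chapter 5]{GHT00}). Hence the Connes--Higson morphism from $\Sigma Q$ to $I$, followed by $\eta$, is homotopic to the identity. Since $I$ is semiprojective, we have $[[I,D]]=[I,D]$, and $[I,-]$ commutes with sequential inductive limits (\cite[Theorems 3.1 and 3.3]{Bla85}). A retract of a bijection is a bijection.
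\end{proof}

\begin{theorem}\label{converse}
Let $Q$ be a separable $C^*$-algebra of one of the following types.
\begin{enumerate}
\item $Q$ is simple.
\item Every non-zero ideal of $Q$ contains a non-zero projection, as is the case if $Q$ has real rank zero.
\item $Q$ is stable, nuclear and satisfies the UCT.
\item $Q=C(Y)$ for a finite simplicial complex $Y$, none of whose components has a non-trivial perfect fundamental group.
\end{enumerate}
Then $Q$ is a divisor if and only if it has finite-dimensional shape. In cases \textup{(1)} and \textup{(2)} this happens only if $Q$ is finite-dimensional.
\end{theorem}

\begin{proof}
One direction is Corollary \ref{shape}. Let $Q\neq0$ be a divisor.

In case (1), Lemma \ref{connective} gives $Q^\infty=0$, so $Q$ is finite-dimensional. In case (2), the representation in Lemma \ref{projections} is faithful.

In case (3) we have $Q=Q^\infty$, so $P=I+P^k$ for all $k$. Every homomorphism $I\to M_k(C_0(\mathbb{R}^j))$ vanishes on $I\cap P^k$. It therefore extends to $P$ and is null-homotopic. By Lemma \ref{matrices}, $[[\Sigma Q,C_0(\mathbb{R}^j)\otimes\K]]=0$ for $j=1,2$, so the $K$-homology of $Q$ vanishes. An abelian group $G$ with $\Hom(G,\mathbb{Z})=\operatorname{Ext}(G,\mathbb{Z})=0$ is zero, so the UCT gives $K_*(Q)=0$ and $KK(Q,Q)=0$. Dadarlat and Pennig proved that a separable nuclear $C^*$-algebra with an embedding as in Lemma \ref{connective} satisfies $[[Q,Q\otimes\K]]\cong KK(Q,Q)$ (\cite[Theorem 3.1]{DP17}). As $Q$ is stable, $\id_Q$ is null-homotopic as an asymptotic morphism. Thus $Q$ deforms into $0$.

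In case (4), let $X$ be the one-point compactification of $(0,1)\times Y$. Embed it as a polyhedron in some $\mathbb{R}^m$ with the base point at $0$. Then $R_k=\Hom(\Sigma Q,M_k)$ is the set of commuting self-adjoint $m$-tuples with joint spectrum in $X$. It is compact and semialgebraic, hence a neighborhood retract. By compactness, the tuples given by an asymptotic morphism into $M_k$-valued functions approach $R_k$ uniformly. Applying the retraction to such morphisms and to their homotopies gives
\[[[\Sigma Q,M_k(C_0(\mathbb{R}^j))]]=\pi_j(R_k)\qquad(j\geq0).\]

Since $X$ is connected, Segal's theorem (\cite{Seg77}) identifies $\varinjlim_k\pi_j(R_k)$ with the connective $K$-homology group $\widetilde{ku}_j(X)=ku_{j-1}(Y)$. On the other hand, $[[\Sigma Q,C_0(\mathbb{R}^j)\otimes\K]]$ is the periodic $K$-homology group $K_{j-1}(Y)$; for $j=0$ this uses \cite{DL94}. Lemma \ref{matrices} now gives
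\[K_1(Y)=0\qquad\text{and}\qquad ku_i(Y)\cong K_i(Y)\quad(i\geq0).\]
If $Y$ has $n$ components, then $ku_0(Y)=\mathbb{Z}^n$. By periodicity, $ku_i(Y)$ is $\mathbb{Z}^n$ for even $i\geq0$ and zero for odd $i$. So the reduced connective $K$-homology of each component vanishes. By the Atiyah--Hirzebruch spectral sequence, each component is acyclic. Its fundamental group is then perfect, hence trivial, so the component is contractible. Thus $Q$ is homotopy equivalent to $\mathbb{C}^n$.
\end{proof}

\begin{remark}\label{open}
We do not know whether every divisor has finite-dimensional shape. For an arbitrary finite complex $Y$, the proof above shows that $C(Y)$ is a divisor only if all components of $Y$ are acyclic, and Corollary \ref{shape} shows that it is one if they are all contractible. The case of an acyclic complex which is not contractible remains open.
\end{remark}

\begin{thebibliography}{GHT00}

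\bibitem[Bla85]{Bla85} B. Blackadar, \emph{Shape theory for $C^*$-algebras}, Math. Scand. 56 (1985), 249--275.

\bibitem[Bla98]{Bla98} B. Blackadar, \emph{$K$-theory for operator algebras}, 2nd ed., Cambridge University Press, 1998.

\bibitem[Bla04]{Bla04} B. Blackadar, \emph{Semiprojectivity in simple $C^*$-algebras}, Adv. Stud. Pure Math. 38 (2004), 1--17.

\bibitem[Bla16]{Bla16} B. Blackadar, \emph{The homotopy lifting theorem for semiprojective $C^*$-algebras}, Math. Scand. 118 (2016), 291--302.

\bibitem[Bun26]{Bun26} U. Bunke, \emph{Group completion of representation spaces and $E$-theory}, arXiv:2611.41291.

\bibitem[CS23]{CS23} J. R. Carri\'on and C. Schafhauser, \emph{An asymptotic homotopy lifting property}, arXiv:2311.06677.

\bibitem[CH90]{CH90} A. Connes and N. Higson, \emph{D\'eformations, morphismes asymptotiques et $K$-th\'eorie bivariante}, C. R. Acad. Sci. Paris S\'er. I 311 (1990), 101--106.

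\bibitem[Dad94]{Dad94} M. Dadarlat, \emph{Shape theory and asymptotic morphisms for $C^*$-algebras}, Duke Math. J. 73 (1994), 687--711.

\bibitem[DL94]{DL94} M. Dadarlat and T. A. Loring, \emph{$K$-homology, asymptotic representations, and unsuspended $E$-theory}, J. Funct. Anal. 126 (1994), 367--382.

\bibitem[DP17]{DP17} M. Dadarlat and U. Pennig, \emph{Deformations of nilpotent groups and homotopy symmetric $C^*$-algebras}, Math. Ann. 367 (2017), 121--134.

\bibitem[EK]{EK} S. Eilers and T. Katsura, \emph{Semiprojectivity and properly infinite projections in graph $C^*$-algebras}, arXiv:1512.07277.

\bibitem[ELP98]{ELP98} S. Eilers, T. A. Loring and G. K. Pedersen, \emph{Stability of anticommutation relations: an application of noncommutative CW complexes}, J. Reine Angew. Math. 499 (1998), 101--143.

\bibitem[End14]{End14} D. Enders, \emph{Subalgebras of finite codimension in semiprojective $C^*$-algebras}, arXiv:1405.2750.

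\bibitem[End16]{End16} D. Enders, \emph{A characterization of semiprojectivity for subhomogeneous $C^*$-algebras}, Doc. Math. 21 (2016), arXiv:1408.2667.

\bibitem[GHT00]{GHT00} E. Guentner, N. Higson and J. Trout, \emph{Equivariant $E$-theory for $C^*$-algebras}, Mem. Amer. Math. Soc. 148 (2000), no. 703.

\bibitem[Han51]{Han51} O. Hanner, \emph{Some theorems on absolute neighborhood retracts}, Ark. Mat. 1 (1951), 389--408.

\bibitem[Hym68]{Hym68} D. M. Hyman, \emph{ANR divisors and absolute neighborhood contractibility}, Fund. Math. 62 (1968), 61--73.

\bibitem[Kas80]{Kas80} G. G. Kasparov, \emph{Hilbert $C^*$-modules: theorems of Stinespring and Voiculescu}, J. Operator Theory 4 (1980), 133--150.

\bibitem[Koz]{Koz} G. Kozlowski, \emph{Images of ANR's}, unpublished manuscript.

\bibitem[LP98]{LP98} T. A. Loring and G. K. Pedersen, \emph{Projectivity, transitivity and AF-telescopes}, Trans. Amer. Math. Soc. 350 (1998), 4313--4339.

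\bibitem[MT07]{MT07} V. Manuilov and K. Thomsen, \emph{Extensions of $C^*$-algebras and translation invariant asymptotic homomorphisms}, Math. Scand. 100 (2007), 131--160.

\bibitem[Seg77]{Seg77} G. Segal, \emph{$K$-homology theory and algebraic $K$-theory}, Lecture Notes in Math. 575, Springer, 1977, 113--127.

\bibitem[Shu25]{Shu25} T. Shulman, \emph{Homotopy lifting, asymptotic homomorphisms, and traces}, arXiv:2508.00125.

\bibitem[Thi]{Thi} H. Thiel, \emph{Inductive limits of projective $C^*$-algebras}, arXiv:1105.1979.

\end{thebibliography}

\end{document}
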